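\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\RR}{\mathrel{\mathcal{R}}}
\newcommand{\Out}{\mathrel{\mathit{Out}}}
\newcommand{\In}{\mathrel{\mathit{In}}}

\title{An algebraic solution to the decision problem\\
for $\forall\exists\forall\exists^*$ Krom sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

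\begin{abstract}
\noindent
Krom sentences are the prenex sentences of relational, equality-free first-order logic whose matrix is a conjunction of clauses with at most two literals. By 1973, the decidability of their satisfiability problem had been settled for all quantifier prefixes except $\forall\exists\forall\exists\cdots\exists$. We prove that this last case is decidable, which completes the classification. Following the algebraic approach of Jaakkola and Kuusisto, we replace variables by a finite signature of operators and study the operators separately. The main step shows that the consequences of a system of inclusions in our algebra are governed by a relation definable in Presburger arithmetic. We also prove that the problem is \textsc{PSpace}-hard, already for the prefix $\forall\exists\forall\exists$.
\end{abstract}

\section{Introduction}

Once first-order logic was known to be undecidable, attention turned to locating the border of decidability inside it. For classes defined by the quantifier prefix alone, the border is known exactly, see \cite{BGG}. A second classical line of research also restricts the matrix. Its best known object is the class of \emph{Krom sentences}, in which every clause has at most two literals. These are the first-order counterpart of 2-SAT, but their satisfiability problem is undecidable \cite{Krom70}.

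The prefix classes of Krom sentences were studied intensively around 1970. Maslov \cite{Maslov} proved that the class $\exists^*\forall^*\exists^*$ is decidable. Aanderaa \cite{Aanderaa} proved that $\exists\forall\exists\forall$ and $\forall\exists\exists\forall$ are undecidable. Aanderaa and Lewis \cite{AL} then showed that $\forall\exists\forall\forall$ and $\forall\forall\exists\forall$ are undecidable, and that $\forall\exists\forall$ is decidable although it contains sentences with only infinite models. They observed that exactly one case was left open, namely that of the prefixes
\[\forall\exists\forall\exists\cdots\exists .\]
Subsequent work strengthened the undecidability results \cite{ABL}, considered the addition of equality \cite{ABG}, and analysed the complexity of the decidable classes \cite{DL}. In particular, the class $\forall\exists\forall$ is decidable in polynomial time. To our knowledge, the case left open in \cite{AL} has remained unsolved, even for $\forall\exists\forall\exists$.

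Jaakkola and Kuusisto \cite{JK} have proposed a general method for problems of this kind. A logic is presented without variables, by an algebra with \emph{finitely many operators}, and its behaviour is then traced to the individual operators. They apply the method to first-order logic and to its two-variable, guarded and fluted fragments. Here we apply it to the open Krom class.

\medskip\noindent
\textbf{Our contributions.}
Skolemization turns the prefix $\forall\exists\forall\exists$ into a unary function $f$ and a binary function $g$. A Krom clause then behaves like an instruction of a machine with two registers. Using $f$, the machine can count in both registers. Using $g$, it can store both registers in one term and recover them later. Such a machine looks dangerously close to a Minsky machine, and the atoms of a sentence can match each other in many ways.

We show that all of these matchings are generated by nine operators on binary relations. Five of them merely run two counters, subject to a monotonicity property. The other four, the pairing operators, build and take apart $g$-terms. Their whole effect can be summarized by monotone tests on the counters and by passages through unary relations. The results are as follows.
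\begin{enumerate}
\item Satisfiability of Krom sentences with prefix in $\forall\exists\forall\exists^*$ is decidable (Theorem~\ref{main}).
\item Hence a Krom prefix class is decidable if and only if each of its prefixes lies in $\exists^*\forall^*\exists^*$ or in $\forall\exists\forall\exists^*$ (Corollary~\ref{classification}).
\item The class $\forall\exists\forall\exists^*$ reduces to $\forall\exists\forall\exists$ in polynomial time (Theorem~\ref{translation}), and the latter is \textsc{PSpace}-hard (Theorem~\ref{hard}).
\end{enumerate}
Our algorithm comes with no upper bound on its running time.

\medskip\noindent
\textbf{Further notes on related work.}
Several tools come from the verification of infinite-state systems. Leroux and Sutre \cite{LS04} proved that two-dimensional vector addition systems with states have Presburger reachability relations. This was extended to one zero test and one reset in \cite{FLS}, see also \cite{LS20}. We need a version with tests such as $a\le b\le 2a$, and prove it as Proposition~\ref{machines}. The proof reuses ideas from those papers: Lemmas~\ref{halfline} and~\ref{firstlast} are abstract forms of arguments in \cite{LS20}, and Lemma~\ref{zigzag} is essentially the zigzag-free decomposition of \cite{LS04}, see also \cite{BFGHM}. Summarizing a matching push and pop by one transition is standard for pushdown systems \cite{BEM}. Deciding a problem by searching for a Presburger invariant is an idea of Leroux \cite{Leroux}. Our lower bound uses the Chinese remainder technique of G\"oller and Lohrey \cite{GL}.

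\section{Preliminaries}

Input sentences contain no equality, constants or function symbols. A \textbf{Krom sentence} is a prenex sentence whose matrix is a conjunction of clauses with one or two literals. If $\Pi$ is a set of words over $\{\forall,\exists\}$, then $\Kr(\Pi)$ is the set of Krom sentences whose prefix is a subsequence of a word in $\Pi$. Satisfiability always refers to arbitrary models, finite or infinite.

Let $\T$ be the set of terms built from the constants $c_1,c_2,\dots$ with a unary symbol $f$ and a binary symbol $g$. We write $t+k$ for $f^k(t)$. Every term is uniquely of the form $b+k$, where $b$ is a constant or begins with $g$. We call $b$ the \textbf{base} and $k$ the \textbf{offset} of the term. The \textbf{depth} of a term is the nesting depth of $g$ in it, and terms of depth $0$ are \textbf{flat}. We use Herbrand's theorem in the following form: a universal equality-free sentence is satisfiable iff it has a model that expands any one given term algebra with a non-empty set of generators.

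A set of integer tuples is \textbf{Presburger} if it is first-order definable in $(\Z,+,<)$. Members of a fixed finite set are coded by numbers. We use the following standard facts.
\begin{itemize}
\item The first-order theory of $(\Z,+,<)$ is decidable.
\item Upward closed subsets of $\N^k$ are Presburger, by Dickson's lemma.
\item In a finite graph whose edges carry integer vectors, the \textbf{effect} of a walk is the sum of its vectors. The effects of the walks between two given vertices form a Presburger set, by Parikh's theorem.
\item For every Presburger-definable $\theta:\N\to\N\cup\{\infty\}$ there is an $m\geq 1$ such that, on each residue class modulo $m$, $\theta$ is eventually affine or eventually $\infty$.
\end{itemize}
For binary relations, $R;S$ denotes composition with $R$ applied first, and $R^*$ denotes the reflexive transitive closure.

\begin{lemma}\label{halfline}
Let $\preceq$ be a preorder on $\N$ such that $a\preceq b$ implies $a+1\preceq b+1$. Then $\preceq$ is Presburger.
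\end{lemma}
\begin{proof}
Let $D=\{(a,\delta)\mid \delta>0,\ a\preceq a+\delta\}$. If $D\neq\varnothing$, pick $(a_0,m)\in D$ with $a_0$ minimal. For $(a,\delta)\in D$ we have $a+\delta\ge a_0$, so $a+\delta\preceq a+\delta+m$. Thus $D$ is closed under adding $(0,m)$, and also under adding $(1,0)$. Applying Dickson's lemma to each residue of $\delta$ modulo $m$, we see that $D$ is Presburger. For the decreasing pairs, use the converse preorder.
\end{proof}

\begin{lemma}\label{firstlast}
Let $V=V_1\cup\dots\cup V_k$ with each $V_i$ Presburger, and let $R$ be a Presburger relation on $V$. If the restriction of $R^*$ to each $V_i$ is Presburger, then so is $R^*$.
\end{lemma}
\begin{proof}
Let $R'$ be the union of $R$ and the $k$ restrictions. Given an $R$-path, choose a set $V_i$ containing its first point, jump to the last point of the path in $V_i$, take the next $R$-step, and repeat. No $V_i$ is chosen twice. Hence $R^*$ is the $2k$-fold composition of $R'$.
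\end{proof}

A \textbf{monotone machine} has finitely many states and transitions, and two counters $(a,b)\in\N^2$. A transition adds $\pm1$ to one counter (if the result is in $\N$), swaps the counters, or tests whether $(a,b)$ belongs to a given set. Each test set must be Presburger and closed under adding $(1,1)$.

\begin{proposition}\label{machines}
The reachability relation of a monotone machine is Presburger.
\end{proposition}
\begin{proof}
See Section~\ref{appendix}.
\end{proof}

\section{An algebra for Krom sentences}

Consider the following binary relations on $\T^2$.
\[
\begin{array}{lll}
\op{s}: & (t_1,t_2)\mapsto(t_2,t_1) & \textbf{swap},\\
\op{e}: & (t,t)\mapsto(t,t) & \textbf{equality test},\\
\op{c}: & (t_1,t_2)\mapsto(t_1,u)\ \text{ for every }u\in\T & \textbf{cylindrification},\\
\op{f}: & (t_1,t_2)\mapsto(t_1,t_2+1) & \textbf{shift},\\
\op{g}_i: & (t_1,t_2)\mapsto(t_i,g(t_1,t_2))\ \text{ for }i=1,2 & \textbf{pairing}.
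\end{array}
\]
We write $o^-$ for the converse of $o$. The first three relations are their own converses, so adding converses gives nine \textbf{operators}
\[(\op s,\op e,\op c,\op f,\op f^-,\op g_1,\op g_2,\op g_1^-,\op g_2^-).\]
An operator $o$ acts on a relation $A\subseteq\T^2$ by taking its image $o(A)$. The operators $\op s,\op e,\op c$ correspond to swapping, identification and projection in \cite{JK}. The others account for the Skolem functions.

\begin{definition}
A \textbf{state} is an expression $R$ or $\neg R$, where $R$ is a binary relation symbol. We identify $\neg\neg R$ with $R$. A \textbf{Krom system} is a finite set of inclusions $o(q)\subseteq q'$, where $o$ is an operator and $q,q'$ are states. It is \textbf{satisfiable} if its symbols can be interpreted as subsets of $\T^2$ so that all inclusions hold, with $\neg$ read as complementation.
\end{definition}

Let $U$ consist of the expressions $x+k$, $z+k$ and $g(x,z)+k$ for $k\in\N$. Let $U'$ be the same set with $x',z'$ in place of $x,z$. A finite set $E$ of equations $u=u'$, with $u\in U$ and $u'\in U'$, defines the relation $[E]$ of all solutions $((x,z),(x',z'))\in\T^2\times\T^2$.

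\begin{lemma}\label{factor}
The relation $[E]$ is empty or a composition of operators. With offsets written in unary, this can be decided, and the composition found, in polynomial time.
\end{lemma}
\begin{proof}
We first list some compositions. The identity is $\op s;\op s$. With $\op s,\op f,\op f^-$ we can add any integer to either coordinate, provided that its offset stays non-negative. Shifting, applying $\op e$ and shifting back tests an equation $x+k=z+k'$. The composition $\op c;\op e$ copies the first coordinate to the second. Using also $\op g_1$, $\op g_2$ and $\op c$, we obtain
\begin{equation}\label{select}
(x,z)\mapsto(v_1,v_2)\qquad\text{for all }v_1,v_2\in\{x,\,z,\,g(x,z),\,*\},
\end{equation}
where each $*$ stands for an arbitrary term.

Call an equation between two members of $U$ \emph{one-sided}. The base of $g(x,z)$ differs from the bases of $x$ and $z$. Hence a one-sided equation is always true, always false, or of the form $x+k=z+k'$.

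Suppose that $E$ contains an equation $g(x,z)+k=g(x',z')+k'$. If $k\ne k'$, then $[E]$ is empty. Otherwise the equation says that $x'=x$ and $z'=z$. All other equations then become one-sided, and we are done.

Suppose that there is no such equation. If both $g(x,z)$ and $g(x',z')$ occur in $E$, then in any solution each of them is a proper subterm of the other, so $[E]$ is empty. As the operators are closed under converses, we may therefore assume that $g(x',z')$ does not occur. If $x'$ occurs in $E$, fix one equation $v_1+k=x'+k'$, where $v_1\in\{x,z,g(x,z)\}$. Since $f$ is injective, any other equation $v+l=x'+l'$ can be replaced by the one-sided equation $v+l+k'=v_1+k+l'$. If $x'$ does not occur, put $v_1=*$ and $k=k'=0$. Treat $z'$ in the same way, obtaining $v_2$. Now $[E]$ is obtained by testing the one-sided equations, applying \eqref{select}, adding $k-k'$ to the first coordinate, and adding the corresponding integer to the second.
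\end{proof}

\begin{theorem}\label{translation}
The satisfiability problems for $\Kr(\forall\exists\forall\exists^*)$, for $\Kr(\forall\exists\forall\exists)$ and for Krom systems reduce to each other in polynomial time.
\end{theorem}
\begin{proof}
Let $\varphi=\forall x\exists y\forall z\exists w_1\cdots\exists w_n\,\psi$ be a Krom sentence, padded so that $n\geq1$. Interpret the Skolem functions for $y$ and $w_i$ on $\T$ by
\[y=x+n,\qquad w_i=g(x,z)+(i-1).\]
These functions are injective and have disjoint ranges. They generate $\T$ from the terms $c_j+k$ with $k<n$, which lie in none of the ranges. So they make $\T$ a term algebra. By Herbrand's theorem, $\varphi$ is satisfiable iff the set of all instances of its clauses, for $x,z\in\T$, is propositionally satisfiable. Every argument of an atom is now a member of $U$.

The instances are satisfiable iff we can choose one literal from each instance so that no two chosen literals are complementary. Write every clause as $L_1\vee L_2$, repeating a literal if necessary, and give it a new binary symbol $R$. Associate the state $R$ with the occurrence $L_1$ and the state $\neg R$ with $L_2$. An interpretation of the new symbols is then the same thing as a choice of literals.

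Consider two literal occurrences with the same relation symbol and opposite signs, and let $q,q'$ be their states. Let $E$ equate the arguments of the first with the primed arguments of the second. These occurrences cause no conflict iff the image of $q$ under $[E]$ is contained in $\neg q'$. By Lemma~\ref{factor}, this condition is void or has the form $o_k(\cdots o_1(q)\cdots)\subseteq\neg q'$. With new symbols $N_j$, we replace it by
\[o_1(q)\subseteq N_1,\quad o_2(N_1)\subseteq N_2,\quad\dots,\quad o_k(N_{k-1})\subseteq\neg q'.\]
The resulting Krom system is satisfiable iff $\varphi$ is.

Conversely, given a Krom system, use the prefix $\forall x\exists y\forall z\exists w$ and translate each inclusion $o(q)\subseteq q'$ as follows. Here $P$ is a new unary symbol for each $\op c$-inclusion.
\[
\begin{array}{llll}
\op s: & q(x,z)\to q'(z,x), & \op f: & q(z,x)\to q'(z,y),\\
\op e: & q(x,x)\to q'(x,x), & \op g_1: & q(x,z)\to q'(x,w),\\
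\op c: & q(x,z)\to P(x),\ \ P(x)\to q'(x,z),\quad & \op g_2: & q(x,z)\to q'(z,w).
\end{array}
\]
For $\op f^-$ and $\op g_i^-$, exchange the two argument pairs. Herbrand's theorem shows that satisfiability is preserved in both directions.
\end{proof}

From now on we fix a Krom system $\Sigma$. The inclusions $o(q)\subseteq q'$ and $o^-(\neg q')\subseteq\neg q$ are equivalent, and we assume that $\Sigma$ contains both whenever it contains one.

A \textbf{configuration} is an expression $q(\bar t)$, where $q$ is a state of $\Sigma$ and $\bar t=(t_1,t_2)\in\T^2$. It is \textbf{flat} if both terms are. There is an \textbf{$o$-step} from $q(\bar t)$ to $q'(\bar t')$ if $\Sigma$ contains $o(q)\subseteq q'$ and $o$ relates $\bar t$ to $\bar t'$. We write $X\reach Y$ if a possibly empty walk of steps leads from $X$ to $Y$. This relation is preserved when terms are substituted for constants, and $X\reach Y$ implies $\neg Y\reach\neg X$.

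The steps form the implication graph of a set of propositional 2-clauses. By compactness and the usual criterion for 2-SAT \cite{APT},
\begin{equation}\label{twosat}
\Sigma\text{ is unsatisfiable}\quad\text{iff}\quad X\reach\neg X\reach X\text{ for some configuration }X.
\end{equation}

\begin{example}
Pairing gives access to tests that are not among the operators. Let $c$ be a constant. Apply $\op g_1$ to $(c+a,c+b)$, obtaining $(c+a,G)$ with $G=g(c+a,c+b)$. A loop that moves units to the second coordinate reaches $(c+(a-j),G+j)$ for any $j\le a$. A second loop, which moves them back and doubles them, reaches $(c+a+j,G)$. Now $\op g_2^-$ applies iff $a+j=b$, and it restores the original pair. Altogether we have tested whether $a\le b\le 2a$.
\end{example}

\section{Eliminating the pairing operators}

In this section we show that it suffices to understand $\reach$ on flat configurations, and we describe that relation without mentioning $g$-terms.

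The \textbf{depth} of a walk is the largest depth of a term in it. Given a walk, choose a new constant $d_{\bar t}$ for every flat pair $\bar t$ such that $g(\bar t)$ occurs in the walk, with different constants for different pairs. The \textbf{flattening map} $h$ replaces each such subterm $g(\bar t)$ by $d_{\bar t}$. It fixes flat terms and lowers the depth of all other terms of the walk by one. It commutes with $f$, and it commutes with $g$ except on flat pairs. Therefore $h$ maps steps to steps, with two exceptions: $\op g_i$-steps that start at a flat configuration, and $\op g_i^-$-steps that end at one. We call these steps \textbf{critical}.

\begin{lemma}\label{flatwitness}
If $\Sigma$ is unsatisfiable, then $X\reach\neg X\reach X$ for some flat $X$.
\end{lemma}
\begin{proof}
By \eqref{twosat}, some closed walk passes through a configuration $X$ and through $\neg X$. Take such a walk of least depth. If it contained no flat configuration, it would have no critical step, and $h$ would produce such a walk of smaller depth. So it contains a flat configuration $Y$. From $Y\reach X$ we get $Y\reach X\reach\neg X\reach\neg Y$. From $X\reach Y$ we get $\neg Y\reach\neg X\reach X\reach Y$.
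\end{proof}

\begin{definition}
A binary relation $\mathcal R$ on flat configurations is \textbf{closed} if it satisfies the conditions below. In them, $\op g_i(q)\subseteq p$ and $\op g_j^-(p')\subseteq q'$ range over inclusions of $\Sigma$, the pair $\bar t$ and the configuration $X$ are flat, and $d$ is a constant that does not occur in the conclusion.
\begin{enumerate}
\item[(C0)] $\mathcal R$ is a preorder and contains all steps between flat configurations.
\item[(C1)] If $p(t_i,d)\RR X$, then $q(\bar t)\RR X$.
\item[(C2)] If $X\RR p'(t_j,d)$, then $X\RR q'(\bar t)$.
\item[(C3)] If $p(t_i,d)\RR p'(t_j,d)$, then $q(\bar t)\RR q'(\bar t)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{least}
The restriction of $\reach$ to flat configurations is the least closed relation.
\end{lemma}
\begin{proof}
To see that it satisfies (C1)--(C3), substitute $g(\bar t)$ for $d$ and add a pairing step at one or both ends.

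Now let $\mathcal R$ be closed. We show, by induction on the depth, that the ends of any walk between flat configurations are related by $\mathcal R$. Cut the walk at its flat configurations. By (C0), it suffices to treat a piece from $X$ to $Y$ whose interior is non-empty and contains no flat configuration. Only the first and the last step of the piece can be critical. Delete the critical steps and apply $h$. The result is a walk of smaller depth with flat ends, so its ends are related by $\mathcal R$.

If no step was deleted, the ends are $X$ and $Y$. If only the first or only the last step was deleted, apply (C1) or (C2), respectively. Suppose that both were deleted, and write $X=q(\bar t)$ and $Y=q'(\bar u)$. Then
\[p(t_i,d_{\bar t})\RR p'(u_j,d_{\bar u}).\]
If $\bar t=\bar u$, apply (C3). Otherwise the two new constants differ, and we apply (C2) and then (C1).
\end{proof}

\section{Decidable Krom classes}

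We code the flat term $c_i+k$ by the pair $(i,k)$, so that we can speak of Presburger relations on flat configurations. Suppose that a relation is invariant under permutations of the constants. Then it is Presburger iff, for each fixed choice of states and constants, the corresponding set of offsets is Presburger. This is because there are only finitely many equality patterns among the constants involved.

Our aim is to prove that $\reach$ is Presburger on flat configurations. The idea is that a walk either keeps both of its constants, in which case it is a run of a monotone machine, or passes through a stage at which only one term matters. To describe such stages we add projections.

An \textbf{item} is a flat configuration or a \textbf{unary item} $\exists q(t)$ or $\forall q(t)$, where $t$ is flat. The unary items stand for the sentences $\exists u\,q(t,u)$ and $\forall u\,q(t,u)$. Each contains exactly one constant.

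Treat all states as unrelated binary relation symbols. Let $\Gamma$ be the first-order theory that expresses the inclusions of $\Sigma$ as universal implications. For instance, $\op g_1^-(q)\subseteq q'$ becomes $\forall x\forall z\,(q(x,g(x,z))\to q'(x,z))$. For items $X,Y$, we write $X\models Y$ if $\Gamma$ entails $X\to Y$. This is a preorder with the following properties.
\begin{enumerate}
\item[(E1)] On flat configurations, $\models$ coincides with $\reach$.
\item[(E2)] $\models$ is preserved by substituting flat terms for constants.
\item[(E3)] Let $d$ be a constant occurring in neither $t$ nor $Y$. If $q(t,d)\models Y$, then $\exists q(t)\models Y$. If $Y\models q(t,d)$, then $Y\models\forall q(t)$.
\end{enumerate}
For (E1), note that steps are entailments, and that the configurations reachable from $X$ form a model of $\Gamma$ over $\T$. The other two properties hold because $\Gamma$ contains no constants.

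Call a relation between items \textbf{good} if it is Presburger, is contained in $\models$, and is preserved by permutations of the constants and by each substitution $c\mapsto c+1$ for a constant $c$. Unions and compositions of good relations are good. We shall construct a good closed relation. The construction refers to $\models$ itself, which is harmless since we only need the relation to exist.

\medskip\noindent
\textbf{Walks that keep their constants.}
A flat pair $\bar t=(c+a,c'+b)$, or a configuration with this pair, is \textbf{split} if $c\neq c'$ and \textbf{joined} if $c=c'$. In both cases we put $\bar t^\circ=(c_1+a,c_2+b)$. Define the following relations in turn.
\begin{itemize}
\item $A_1$ relates $q(\bar t)$ to $q'(\bar t)$ if $q(\bar t^\circ)\models q'(\bar t^\circ)$.
\item $P_1$ is the preorder on split configurations generated by $A_1$ and the $\op s$-, $\op f$- and $\op f^-$-steps.
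\item $A_2$ relates $q(\bar t)$ to $q'(\bar t)$ if $\bar t$ is joined and there are inclusions $\op g_i(q)\subseteq p$ and $\op g_j^-(p')\subseteq q'$ in $\Sigma$ such that $p(t_i,d)\mathrel{P_1}p'(t_j,d)$ for a constant $d$ not in $\bar t$.
\item $P_2$ is the preorder on joined configurations generated by $A_1$, $A_2$ and the $\op s$-, $\op e$-, $\op f$- and $\op f^-$-steps.
\end{itemize}
Let $P=P_1\cup P_2$.

\begin{lemma}\label{Pgood}
$P$ is a good preorder, and $P$-related configurations contain the same constants.
\end{lemma}
\begin{proof}
For fixed $q,q'$, the offsets $(a,b)$ allowed by $A_1$ form an upward closed set, by (E2). So this set is Presburger. By (E2) again, $A_1$ is contained in $\models$, and hence it is good.

Fix two distinct constants. On the configurations containing both, $P_1$ is the reachability relation of a monotone machine. Its counters are the two offsets, and its states record $q$ and which constant comes first. By Proposition~\ref{machines}, $P_1$ is Presburger. It inherits the other properties of good relations from its generators.

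It follows that $A_2$ is Presburger and has the required invariance properties. In particular, its sets of offsets are closed under adding $(1,1)$. It is contained in $\models$ because $\reach$ satisfies (C3). On joined configurations, an $\op e$-step is the test $a=b$. So for each fixed constant, $P_2$ is also the reachability relation of a monotone machine, and $P_2$ is good. Finally, no generator changes the set of constants.
\end{proof}

\noindent
\textbf{Walks through unary items.}
Let $X$ be a flat configuration and $Y$ a unary item.
\begin{itemize}
\item Write $X\Out Y$ if there is a $q(\bar t)$ with $X\mathrel{P}q(\bar t)$ such that either $Y=\exists q(t_1)$, or $Y=\exists p(t_i)$ for an inclusion $\op g_i(q)\subseteq p$ of $\Sigma$.
\item Write $Y\In X$ if there is a $q'(\bar t)$ with $q'(\bar t)\mathrel{P}X$ such that either $Y=\forall q'(t_1)$, or $Y=\forall p'(t_j)$ for an inclusion $\op g_j^-(p')\subseteq q'$ of $\Sigma$.
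\end{itemize}
Both relations are good. In both cases \emph{the constant of $Y$ occurs in $X$}.

A pair $(Y,Z)$ of unary items is a \textbf{link} if one of the following holds.
\begin{enumerate}
\item[(L1)] $Y\In X\Out Z$ for some $X$.
\item[(L2)] $Y=\exists q(t)$ and $Z=\forall q'(t)$ for an inclusion $\op c(q)\subseteq q'$ of $\Sigma$.
\item[(L3)] $Y=\exists q(t)$ and $q(t,d)\Out Z$, or $Z=\forall q(t)$ and $Y\In q(t,d)$. Here $d$ is a constant occurring in neither $Y$ nor $Z$.
\item[(L4)] $Y\models Z$ holds after the constant of $Y$ is replaced by $c_1$ and that of $Z$ by $c_2$.
\end{enumerate}
The links form a good relation. For (L3), containment in $\models$ follows from (E3). For (L4), the pairs of offsets form an upward closed set by (E2), and containment in $\models$ also follows from (E2). Let $J$ be the preorder on unary items generated by the links.

\begin{lemma}\label{Jgood}
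$J$ is good.
\end{lemma}
\begin{proof}
We only have to show that $J$ is Presburger. Suppose that $Y\mathrel{J}Z$. If $Y$ and $Z$ have different constants, then $(Y,Z)$ is an (L4)-link, because $Y\models Z$.

Suppose that both have the constant $c$, and that a chain of links from $Y$ to $Z$ passes through an item $W$ with another constant. Then $Y\models W\models Z$. By (E2), we may replace $c$ by a new constant in the second entailment. This leaves $W$ unchanged, so $(Y,Z)$ is again an (L4)-link.

Hence, on the items with constant $c$, the relation $J$ is generated by the links between such items. These items form finitely many copies of $\N$, one for each state and quantifier. The restriction of $J$ to each copy is Presburger by Lemma~\ref{halfline}. Now Lemma~\ref{firstlast} applies.
\end{proof}

Define the good relation
\[S\;=\;P\,\cup\,(\mathit{Out};J;\mathit{In}).\]

\begin{lemma}\label{Sclosed}
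$S$ is closed.
\end{lemma}
\begin{proof}
(C0) The relation $S$ is reflexive because $P$ is. It is transitive because $P$ and $J$ are, and because
\[P;\mathit{Out}\subseteq\mathit{Out},\qquad \mathit{In};P\subseteq\mathit{In},\qquad \mathit{In};\mathit{Out}\subseteq J.\]
A step between flat configurations belongs to $P$ unless it is a $\op c$-step. For a $\op c$-step we have $q(t,u)\Out\exists q(t)\mathrel{J}\forall q'(t)\In q'(t,u')$.

\smallskip
(C1) Suppose that $p(t_i,d)\mathrel{S}X$. Since $d$ does not occur in $X$, this pair is not in $P$. Thus
\[p(t_i,d)\Out Y\mathrel{J}Z\In X\]
for some $Y,Z$. As $q(\bar t)\Out\exists p(t_i)$, it suffices to show that $\exists p(t_i)\mathrel{J}Z$. If the constant of $Y$ is not $d$, then $(\exists p(t_i),Y)$ is an (L3)-link, and we are done.

Suppose that the constant of $Y$ is $d$. The constant of $Z$ occurs in $X$, so it is not $d$. Let $Z'$ be $Z$ with its constant replaced by a new one. By (E2), $Y\models Z$ gives $Y\models Z'$. Hence $p(t_i,d)\models Z'$, and $\exists p(t_i)\models Z'$ by (E3). So $(\exists p(t_i),Z)$ is an (L4)-link.

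\smallskip
(C2) This is dual to (C1). We have $X\Out Y\mathrel{J}Z\In p'(t_j,d)$ and $\forall p'(t_j)\In q'(\bar t)$. If the constant of $Z$ is not $d$, then $(Z,\forall p'(t_j))$ is an (L3)-link. Otherwise we rename the constant of $Y$ as above and find that $(Y,\forall p'(t_j))$ is an (L4)-link.

\smallskip
(C3) Suppose that $p(t_i,d)\mathrel{S}p'(t_j,d)$. Since $S$ is contained in $\reach$, which satisfies (C3), we have $q(\bar t)\models q'(\bar t)$. If $\bar t$ is split, then renaming its constants shows that $q(\bar t)\mathrel{A_1}q'(\bar t)$.

So let $\bar t$ be joined, with constant $c$. If $p(t_i,d)\mathrel{P}p'(t_j,d)$, then $q(\bar t)\mathrel{A_2}q'(\bar t)$. Otherwise
\[p(t_i,d)\Out Y\mathrel{J}Z\In p'(t_j,d),\]
where the constants of $Y$ and $Z$ lie in $\{c,d\}$. If both are $c$, then two (L3)-links give
\[q(\bar t)\Out\exists p(t_i)\mathrel{J}Y\mathrel{J}Z\mathrel{J}\forall p'(t_j)\In q'(\bar t).\]
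If not, let $W\in\{Y,Z\}$ have the constant $d$. Then $p(t_i,d)\models W\models p'(t_j,d)$, and $c$ does not occur in $W$. Apply the substitution $(c,d)\mapsto(c_i,c_3)$ to the first entailment and $(c,d)\mapsto(c_j,c_3)$ to the second. They agree on $W$, so
\[p(t_i^\circ,c_3)\models p'(t_j^\circ,c_3).\]
By (C3) for $\reach$, we get $q(\bar t^\circ)\models q'(\bar t^\circ)$. Thus $q(\bar t)\mathrel{A_1}q'(\bar t)$.
\end{proof}

\begin{proposition}\label{presburger}
The restriction of $\reach$ to flat configurations is Presburger.
\end{proposition}
\begin{proof}
It contains $S$ because $S$ is good. It is contained in $S$ by Lemmas~\ref{least} and~\ref{Sclosed}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
The satisfiability problem for $\Kr(\forall\exists\forall\exists^*)$ is decidable.
\end{theorem}
\begin{proof}
Translate the input into a Krom system $\Sigma$ by Theorem~\ref{translation}, and run two searches in parallel. The first looks for a closed walk through some configuration and its negation. By \eqref{twosat}, it succeeds iff $\Sigma$ is unsatisfiable.

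The second looks for a Presburger formula defining a closed relation $\mathcal R$ such that no flat $X$ satisfies $X\RR\neg X\RR X$. For a given formula, these requirements can be written as a sentence of Presburger arithmetic, so they can be checked. If the search succeeds, then $\Sigma$ is satisfiable by Lemmas~\ref{flatwitness} and~\ref{least}. Conversely, if $\Sigma$ is satisfiable, then the restriction of $\reach$ to flat configurations is such a relation, by Lemma~\ref{least}, Proposition~\ref{presburger} and \eqref{twosat}. Thus exactly one search succeeds.
\end{proof}

\begin{corollary}\label{classification}
Let $\Pi$ be a set of prefixes. The satisfiability problem for $\Kr(\Pi)$ is decidable iff $\Pi\subseteq\exists^*\forall^*\exists^*\,\cup\,\forall\exists\forall\exists^*$.
\end{corollary}
\begin{proof}
If the inclusion holds, use Maslov's theorem \cite{Maslov} and Theorem~\ref{main}. Otherwise, take a word of $\Pi$ that lies in neither set. As it is not in $\exists^*\forall^*\exists^*$, it has a subsequence $\forall\exists\forall$. As it is not in $\forall\exists\forall\exists^*$, it has a further letter before the end of this subsequence, or a further $\forall$ after it. So it has one of the subsequences $\exists\forall\exists\forall$, $\forall\exists\exists\forall$, $\forall\forall\exists\forall$ and $\forall\exists\forall\forall$. Each of these gives an undecidable Krom class \cite{Aanderaa,AL}.
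\end{proof}

\section{A lower bound}

The final existential quantifier has a cost, even though it preserves decidability. We use a theorem of Chiu, Davida and Litow \cite{CDL}. Let $p_1,\dots,p_n$ be the first $n$ primes and let $0\le k<p_1\cdots p_n$. Then the binary digits of $k$ can be computed in logarithmic space from these primes and the residues of $k$ modulo them.

\begin{theorem}\label{hard}
The satisfiability problem for $\Kr(\forall\exists\forall\exists)$ is \textsc{PSpace}-hard, even for sentences whose clauses are all Horn.
\end{theorem}
\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\psi$ be a quantified Boolean sentence with $\psi$ in conjunctive normal form. Identify each $k<2^n$ with the assignment given by its binary digits, with $x_1$ most significant. Say that \emph{true} settles $\exists$ and \emph{false} settles $\forall$. Run the following program, starting from $k=0$.
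\begin{enumerate}
\item Set $j:=n$, and let $v$ be the value of $\psi$ under $k$.
\item If $j=0$, output $v$ and stop.
\item If $x_j=1$ in $k$, or if $v$ settles $Q_j$, decrease $j$ and go to line 2.
\item Increment $k$ until $x_j=1$, and go to line 1.
\end{enumerate}
This is a depth-first evaluation of $\Phi$. At line 2, $v$ is the value of the node of depth $j$ on the branch $k$. Indeed, a right child is evaluated only when its sibling has not settled the parent, and then it has the same value as the parent. So the program outputs the value of $\Phi$, and $k<2^n\le p_1\cdots p_n$ throughout.

By \cite{CDL}, the program needs only logarithmic memory besides $k$, if it can increment $k$ and ask for its residues. We can therefore construct in polynomial time an automaton that simulates it. Each transition of the automaton does nothing, increments $k$, or tests whether $k\bmod p_i=r$ for some fixed $i$ and $r$.

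Give each state of the automaton a binary relation symbol, and represent $k$ by the pairs $(t,t+k)$. Doing nothing is $\op s;\op s$, and an increment is $\op f$. For a test, apply $\op g_1$ to get $(t,g(t,t+k))$. Add $r$ to the first coordinate, add $p_i$ to it any number of times, and apply $\op g_2^-$. The last step is possible exactly when the total added is $k$, and it restores $(t,t+k)$. With new symbols for the intermediate stages, all this is a set of inclusions between unnegated symbols.

Translate these inclusions into clauses as in Theorem~\ref{translation}. Add the unit clauses $R_{\mathrm{init}}(x,x)$ and $\neg R_{\mathrm{rej}}(x,z)$ for the initial and the rejecting state. All clauses are Horn. In the least model over $\T$ of all clauses but the last, the symbol of a state holds of exactly those pairs $(t,t+k)$ for which the automaton reaches that state with counter value $k$. Hence the sentence is satisfiable iff $\Phi$ is true.
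\end{proof}

\section{Conclusion}

We have proved that satisfiability is decidable for Krom sentences with prefix in $\forall\exists\forall\exists^*$, and thereby completed the classification of the Krom prefix classes with respect to satisfiability. The finite signature reduced the problem to an analysis of nine operators. Once all symbols of the vocabulary were binary, the pairing operators could be eliminated by three rules.

The exact complexity remains undetermined. We have shown \textsc{PSpace}-hardness, but our proof of Proposition~\ref{presburger} uses Dickson's lemma and does not bound the size of the defining formula. Bounding the minimal elements of the upward closed sets behind $A_1$ and (L4) would be a natural first step towards an upper bound.

\section{Appendix: Proof of Proposition \ref{machines}}\label{appendix}

We first consider walks with no constraints on the counters. For a finite set $H$ of vectors, $\langle H\rangle$ denotes the set of their combinations with coefficients in $\N$.

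\begin{lemma}\label{zigzag}
Let $q$ be a vertex of a finite directed graph whose edges carry vectors of $\Z^2$. There is a $B\in\N$ with the following property. If $u$ is the effect of a closed walk at $q$, then $u$ is also the effect of a closed walk at $q$ in which the effect $w$ of every prefix satisfies $w_l\ge\min(0,u_l)-B$ for $l=1,2$.
\end{lemma}
\begin{proof}
By deleting simple cycles, any closed walk at $q$ can be reduced to one of bounded length that visits the same vertices. So the set of effects is a finite union of sets $b+\langle\Lambda\rangle$. Here $b$ is the effect of a closed walk $\sigma$ at $q$, and $\Lambda$ is the set of effects of the simple cycles that meet $\sigma$. Every member of $b+\langle\Lambda\rangle$ is obtained by inserting such cycles into $\sigma$.

Fix $\sigma$ and one of the four closed quadrants $D$. The condition $b+\sum_{p\in\Lambda}n_pp\in D$ is a system of linear inequalities in the unknowns $n_p\in\N$. Its solutions are obtained from finitely many particular solutions by adding members of a finite basis of the homogeneous system. Hence $(b+\langle\Lambda\rangle)\cap D$ is a finite union of sets
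\begin{equation}\label{linear}
b'+\langle r_1,\dots,r_k\rangle,\qquad b'\in b+\langle\Lambda\rangle,\quad 0\neq r_j\in\langle\Lambda\rangle\cap D.
\end{equation}

We claim that each $r=r_j$ has a positive multiple that is the effect of a closed walk at a vertex of $\sigma$. By Carath\'eodory's theorem, $r$ is a positive rational combination of one member, or of two linearly independent members, of $\Lambda$. In the first case, repeat the corresponding cycle. In the second case, call the two vectors $p$ and $p'$. For a large integer $N$, the vector $Nr-b$ is also a positive rational combination of $p$ and $p'$. Clearing denominators gives $mNr=mb+np+n'p'$ with positive integers $m,n,n'$. This is the effect of $\sigma^m$ with cycles inserted, which proves the claim.

We split each set \eqref{linear} according to the residues of the coefficients of the $r_j$. This lets us assume that each $r_j$ is itself the effect of a closed walk $\rho_j$ at a vertex of $\sigma$. Let $\sigma'$ be a closed walk with effect $b'$ obtained by inserting cycles into $\sigma$. We realize $u=b'+\sum_jm_jr_j$ by inserting $m_j$ copies of $\rho_j$ into $\sigma'$, for each $j$.

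A prefix of this walk consists of a prefix of $\sigma'$, some $m_j'\le m_j$ complete copies of each $\rho_j$, and a prefix of at most one further copy. Its effect is thus within a bounded distance of $\sum_jm_j'r_j$. All $r_j$ lie in one quadrant, so each coordinate of this sum lies between $0$ and the same coordinate of $u-b'$. There are finitely many sets \eqref{linear} in total, so one bound $B$ works for all of them.
\end{proof}

A \textbf{wedge} is a set
\[K=\{u\in\Z^2\mid\alpha(u)\ge k,\ \beta(u)\ge k'\},\]
where $k,k'\in\Z$ and $\alpha,\beta$ are linearly independent linear forms with integer coefficients. Its \textbf{cone} is $\{u\in\mathbb R^2\mid\alpha(u)\ge0,\ \beta(u)\ge0\}$. A \textbf{wedge system} has finitely many states and finitely many transitions $(q,K,v,q')$, where $v\in\Z^2$ and the \textbf{guard} $K$ is a wedge or $\Z^2$. The transition leads from $q(u)$ to $q'(u+v)$ whenever $u\in K$.

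\begin{lemma}\label{wedges}
If the cones of the wedges in a wedge system are linearly ordered by inclusion, then its reachability relation is Presburger.
\end{lemma}
\begin{proof}
We use induction on the number of transitions guarded by wedges. If there are none, apply Parikh's theorem. Otherwise choose such a transition $\tau$ whose cone $C$ is smallest. Let $q$ be its source state, and let $K$ be its guard, given by the forms $\alpha,\beta$. Let $R_0$ be the reachability relation of the system without $\tau$. It is Presburger by the induction hypothesis.

Let $R$ be the restriction of $R_0\cup(\tau;R_0)$ to the configurations $q(u)$ with $u\in K$. Cutting a run before each use of $\tau$ shows two things. The relation $R^*$ is reachability restricted to these configurations, and the full reachability relation is $R_0\cup(R_0;R^*;\tau;R_0)$. It therefore suffices to show that $R^*$ is Presburger.

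Every form that defines a wedge of the system is non-negative on $C$. So it is a non-zero combination of $\alpha$ and $\beta$ with non-negative coefficients. Hence there is an $M$ such that every $u\in\Z^2$ with $\alpha(u),\beta(u)\ge M$ lies in all guards. Apply Lemma~\ref{zigzag} to the transition graph, with each vector $v$ replaced by $(\alpha(v),\beta(v))$, and let $B$ be the resulting bound. Put
\[K_0=\{u\in\Z^2\mid\alpha(u),\beta(u)\ge M+B\}\subseteq K.\]
For $u,u'\in K_0$, we have $q(u)\mathrel{R^*}q(u')$ iff $u'-u$ is the effect of a closed walk at $q$. Indeed, along the walk provided by Lemma~\ref{zigzag}, both forms stay at or above $M$. So $R^*$ is Presburger on $K_0$.

The set $K\setminus K_0$ is a finite union of sets obtained from $K$ by fixing the value of $\alpha$ or of $\beta$. Each of them is empty or a half-line $u_0+\N r$ with $r\in C\cap\Z^2$. Since $C$ lies in every cone, translation by $r$ maps runs to runs. By Lemma~\ref{halfline}, $R^*$ is Presburger on each half-line. Lemma~\ref{firstlast} completes the proof.
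\end{proof}

\begin{proof}[Proof of Proposition \ref{machines}]
We first remove the swaps, by recording their parity in the state and using mirrored transitions when it is odd. Write $\delta=b-a$. Now every transition changes $\delta$ by at most one.

For a test set $A$ and $\delta\ge0$, let $\theta_A(\delta)$ be the least $a$ with $(a,a+\delta)\in A$, or $\infty$ if there is none. As $A$ is closed under adding $(1,1)$, we have $(a,a+\delta)\in A$ iff $a\ge\theta_A(\delta)$. The function $\theta_A$ is Presburger-definable. So there are $N,m\ge1$ such that, for $\delta\ge N$ in any fixed residue class modulo $m$, the function $\theta_A$ is either $\infty$ or of the form $\lambda\delta+\kappa$ with $\lambda,\kappa$ rational. Its values are non-negative, so $\lambda\ge0$. Choose $N$ and $m$ that work for all test sets and their mirror images.

Consider the runs that stay in the sector $\delta\ge N$. We simulate them by a wedge system with coordinates $(\delta,a)$ that keeps $\delta\bmod m$ in its state. Each counter update is followed by a transition with vector $0$ and guard $\{\delta\ge N,\ a\ge0\}$. In each residue class, a test is either omitted or becomes a transition with vector $0$ and guard $\{\delta\ge N,\ a\ge\lambda\delta+\kappa\}$. The cones $\{\delta\ge0,\ a\ge\lambda\delta\}$ are linearly ordered by inclusion. By Lemma~\ref{wedges}, reachability within this sector is Presburger. By symmetry, so is reachability within the sector $\delta\le-N$.

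Let $W$ be the union of these two relations, the one-step relation and the identity. Let $R$ be the restriction of $W$ to the strip $|\delta|\le N$. A run whose interior avoids the strip has at most one step or stays in one sector, so its ends are related by $W$. Hence $R^*$ is reachability restricted to the strip, and the full reachability relation is $W\cup(W;R^*;W)$.

The configurations in the strip form finitely many half-lines with direction $(1,1)$, and translation by $(1,1)$ maps runs to runs. By Lemmas~\ref{halfline} and~\ref{firstlast}, $R^*$ is Presburger, and so is the full reachability relation.
\end{proof}

\end{document}
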